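# Ind-varieties of generalized flags and their abstract automorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fresse and Penkov classified complex ind-varieties of generalized flags up to isomorphism. They left open when two such ind-varieties have isomorphic automorphism groups. We answer this question in all classical types, over every algebraically closed field of characteristic ≠ 2. We also strengthen their theorem: the ind-variety is determined by the abstract action of its automorphism group on its set of points.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $\ne2$.

### 1.1. Patterns

A *pattern* is a countably infinite set $E$ with a total preorder $\preceq$ that has at least two equivalence classes, called *blocks*. A *cut* is a nonempty proper initial segment of $E$. Let $V$ be the vector space with basis $E$.

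A pattern has type A (general), C (symplectic) or O (orthogonal). In types C and O it carries an order-reversing involution $e\mapsto\bar e$, with no fixed point in type C and at most one in type O. Then $V$ carries an alternating, respectively symmetric, form $\omega$, with $\omega(e,\bar e)=\pm1$ and $\omega(e,f)=0$ for $f\neq\bar e$. We put
$$E_-=\{e:e\prec\bar e\},\qquad E_0=\{e:e\preceq\bar e\preceq e\},\qquad m=|E_0|.$$
The set $E_0$ is empty or is the middle block.

Exhaust $E$ by finite sets $E_n$, stable under the involution and containing its fixed point if there is one. Put $V_n=\langle E_n\rangle$, let $G_n$ be $SL(V_n)$, $Sp(V_n)$ or $SO(V_n)$, and let $G=\bigcup G_n$. The $G_n$-orbit $X_n$ of the chain $\{\langle\alpha\rangle:\alpha\text{ a cut}\}$ is a flag variety. The ind-varieties
$$X(E,\preceq)=\varinjlim X_n$$
are the connected ind-varieties of, possibly isotropic, generalized flags of [DP].

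Two patterns of the same type are *isomorphic* if there is an order isomorphism of their sets of blocks that preserves cardinalities and commutes with the involutions. This means that the generalized flags are isomorphic. *Anti-isomorphic* patterns of type A are defined similarly. A pattern with finitely many blocks is written as its sequence of block sizes.

The following patterns are redundant.

* **(R1)** Type O, with $m=0$, where $E_-$ has a last block $\{e\}$ of size one. Merging $\{e\}$ and $\{\bar e\}$ does not change the stabilizer in $G$.
* **(R2)** Type C, $(1,\infty,1)$. This gives projective space, as does $(1,\infty)$ in type A.
* **(R3)** Type O, $(\infty,1,\infty)$. This gives the same ind-variety as $(\infty,\infty)$ in type O: intersect maximal isotropic subspaces with a nondegenerate hyperplane [FP, §4].

All other patterns are called *reduced*. Every ind-variety of generalized flags comes from a reduced pattern.

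### 1.2. Previous results

The following results are known for $k=\mathbb C$.

* Penkov and Tikhomirov [PTi] classified linear ind-grassmannians. Penkov and Tsanov [PTs] classified most linear embeddings between them.
* Fresse and Penkov [FP] proved that two reduced patterns give isomorphic ind-varieties exactly when they are isomorphic or, in type A, anti-isomorphic.
* Ignatev and Penkov [IP] described $\operatorname{Aut}X$ in terms of Mackey groups.

In [IP] it is proposed to compare the isomorphism classes of the ind-varieties with those of their automorphism groups. The introduction of [FP] says that the question of when two such groups are abstractly isomorphic "has not yet been addressed (and may be quite hard)". I know of no later solution.

### 1.3. Results

Let $X=X(E,\preceq)$ and $Y$ be given by reduced patterns. A *symmetry* of a pattern is a permutation of $E$ of one of two *kinds*. A *direct* symmetry preserves $\preceq$ and commutes with the involution. A *reversing* symmetry, allowed only in type A, reverses $\preceq$.

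**Theorem A.** *The following are equivalent.*

1. *The patterns are isomorphic or, in type A, anti-isomorphic.*
2. *$X\cong Y$ as ind-varieties.*
3. *Some bijection of sets $X\to Y$ conjugates $\operatorname{Aut}X$ onto $\operatorname{Aut}Y$.*

The next theorem uses *equivalences*, which are linear maps between completions of the underlying spaces (§2).

**Theorem B.** *Every isomorphism $X\to Y$ is induced by an equivalence. Every isomorphism of abstract groups $\operatorname{Aut}X\to\operatorname{Aut}Y$ is conjugation by a semilinear equivalence.*

The main result is the following.

**Theorem C.** *The abstract groups $\operatorname{Aut}X$ and $\operatorname{Aut}Y$ are isomorphic if and only if $Y\cong X(E,\preceq')$ for a reduced pattern on the same set $E$, with the same type and involution, such that:*

* **(a)** *$\preceq$ and $\preceq'$ agree on the complement of a finite set;*
* **(b)** *$\preceq$ has a finite first block if and only if $\preceq'$ has one, and likewise for last blocks;*
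* **(c)** *every symmetry of either preorder agrees, outside a finite set, with a symmetry of the same kind of the other;*
* **(d)** *in type O, $m=0$ if and only if $m'=0$.*

**Corollary D.** *For reduced patterns with finitely many blocks, the following form a complete set of invariants of the abstract group $\operatorname{Aut}X$:*

* *the type, the number $p$ of infinite blocks, and the number of finite blocks among the first and the last;*
* *in type A, whether the sequence of block sizes is palindromic, and, if it is and $p$ is even, the parity of the total size $c$ of the blocks between the two middle infinite blocks;*
* *in type O with $p$ even, whether $m$ is zero, odd, or even and positive.*

For example, in type A the Sato grassmannian $(\infty,\infty)$ has the same automorphism group as $(\infty,2,\infty)$, but not as $(\infty,1,\infty)$.

**Corollary E.**

1. *Suppose $X$ has type A and no cut is preserved by all direct symmetries, as for complete flags indexed by $\mathbb Z$ or $\mathbb Q$. Then $\operatorname{Aut}X\cong\operatorname{Aut}Y$ implies $X\cong Y$.*
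2. *There are $2^{\aleph_0}$ pairwise non-isomorphic ind-varieties of generalized flags with isomorphic automorphism groups.*

Over $\mathbb C$, the equivalence (1)⇔(2) of Theorem A is the theorem of [FP], and the first sentence of Theorem B is essentially contained in [FP] and [IP]. We prove both independently over $k$. The implication (3)⇒(1), the second sentence of Theorem B, Theorem C and the corollaries are new also over $\mathbb C$.

Several ideas are borrowed. The completions in §2 come from [IP]. Section 3 uses Chow's method of maximal cliques [Ch]; see [Pl] for infinite-dimensional Grassmann graphs. Section 5 uses the method of involutions of Mackey, Dieudonné and Rickart. Section 6 was suggested by the analogy with compact perturbations of nest algebras [Da].

## 2. Completions and equivalences

In this section patterns need not be reduced. Put
$$U=\{u\in k^E:\operatorname{supp}u\setminus\alpha\text{ is finite for every cut }\alpha\},$$
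$$U^\vee=\{\xi\in k^E:\operatorname{supp}\xi\cap\alpha\text{ is finite for every cut }\alpha\}.$$
These spaces are paired by $\langle u,\xi\rangle=\sum u_e\xi_e$. We write $e^*$ for the coordinate vectors of $U^\vee$. In types C and O, the form extends to $U$ and identifies $U^\vee$ with $U$.

A subspace $Z$ is *closed* if $Z^{\perp\perp}=Z$. For $\beta\subset E$, let $U[\beta]=\langle\beta\rangle^{\perp\perp}$ be the space of vectors of $U$ supported in $\beta$. Let $F$ be the chain of the spaces $F_\alpha=U[\alpha]$, for $\alpha$ a cut. We identify $X$ with the orbit $G\cdot F$.

For commensurable subspaces put
$$\delta(Z,Z')=\dim Z/(Z\cap Z'),\qquad [Z:Z']=\delta(Z,Z')-\delta(Z',Z).$$
The relative dimension $[Z:Z']$ is additive. For sets we similarly write $[\beta:\alpha]=|\beta\setminus\alpha|-|\alpha\setminus\beta|$.

Consider two patterns of the same type, and mark the objects of the second with primes.

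* A *direct equivalence* is a linear bijection $g:U\to U'$ whose transpose maps $U'^\vee$ onto $U^\vee$. In types C and O it must be a similitude.
* In type A, a *reversing equivalence* is a linear bijection $g:U\to U'^\vee$ whose transpose maps $U'$ onto $U^\vee$. It acts on closed subspaces by $Z\mapsto g(Z)^\perp$.

Equivalences are composed by letting them act on $U\oplus U^\vee$ together with their inverse transposes. Reversing a pattern of type A interchanges $U$ and $U^\vee$, and gives a canonically isomorphic ind-variety. A symmetry $w$ defines a self-equivalence $\dot w$ of the same kind that preserves $F$. It is given by $e\mapsto\pm w(e)$ or $e\mapsto w(e)^*$.

A *semilinear equivalence* is an equivalence composed with the coordinatewise action of some $\tau\in\operatorname{Aut}k$. This coordinatewise action preserves $F$ and the set $X$.

### The finitary group

A *finite pair* consists of finite-dimensional subspaces $N\subset U$ and $N^\vee\subset U^\vee$ in perfect duality, with $N^\vee=N$ in types C and O. We denote it by $N$. Then $U=N\oplus N^\circ$, where $N^\circ=(N^\vee)^\perp$. Let $S(N)$ be $SL(N)$, $Sp(N)$ or $SO(N)$, acting trivially on $N^\circ$.

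The finite pairs form a directed family that exhausts $U$ and $U^\vee$. Put $S=\bigcup S(N)\supset G$. Equivalences conjugate $S$ onto $S'$. We use two further facts.

* $S$ is simple. Indeed, a nontrivial element is noncentral in all large $S(N)$, and these groups are quasisimple.
* A self-equivalence centralizing $S$ is a scalar. This follows from Schur's lemma for the groups $S(N)$. The reversing case is excluded because $N\not\cong N^*$ as an $SL(N)$-module when $\dim N\geq3$.

An operator $a$ on $U$ whose transpose preserves $U^\vee$ is given by its matrix $a_{ef}=\langle af,e^*\rangle$. A *lower entry* is a nonzero entry $a_{ef}$ with $e\succ f$. The operator has no lower entries exactly when $aF_\alpha\subset F_\alpha$ for all $\alpha$.

**Lemma 2.1.**

1. *An operator in $U\otimes U^\vee$ has finitely many lower entries.*
2. *Let $g$ be a direct self-equivalence. Suppose that the lower entries of $g$ and $g^{-1}$ lie in $E_n\times E_n$, and that $[gF_\alpha:F_\alpha]=0$ for all $\alpha$. Then $gF=hF$ for some $h$ in $G_n$, or in $O(V_n)$ in type O.*
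3. *$S\cdot F=X$, and each orbit map $S(N)\to X$ is a morphism into some $X_n$.*
4. *An element of $S$ preserving the chain $F$ fixes each of its members.*

*Proof.* (1) For $u\in U$ and $f\in E$, only finitely many elements of $\operatorname{supp}u$ are $\succ f$. The dual statement holds for $\xi\in U^\vee$. So if $u,\xi\neq0$, then $\operatorname{supp}u$ has a greatest element $e_1$ and $\operatorname{supp}\xi$ has a least element $f_1$. A lower entry $(e,f)$ of $u\otimes\xi$ satisfies $e\in\operatorname{supp}u$, $e\succ f_1$, $f\in\operatorname{supp}\xi$ and $f\prec e_1$. There are finitely many such positions.

(2) The hypothesis on entries gives $U[\alpha\setminus E_n]\subset gF_\alpha\subset U[\alpha\cup E_n]$. Hence
$$gF_\alpha=U[\alpha\setminus E_n]\oplus Z_\alpha,\qquad Z_\alpha=gF_\alpha\cap V_n.$$
The $Z_\alpha$ form a chain with $\dim Z_\alpha=|\alpha\cap E_n|$. In types C and O this chain is stable under $\perp$. So $h$ exists, by Witt's theorem in those types.

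(3), (4) By (1), the lower entries of all $s\in S(N)$ lie in one set $E_n\times E_n$. Each $s$ fixes pointwise a subspace of finite codimension in $F_\alpha$, so $[sF_\alpha:F_\alpha]=0$. This proves (4), since nested subspaces of relative dimension zero are equal. It also shows that (2) applies.

The space $Z_\alpha$ is the kernel of the map $V_n\to U[\alpha\cup E_n]/F_\alpha$ induced by $s^{-1}$. This map is regular in $s$ and has constant rank. So $s\mapsto sF$ is a morphism to a variety of flags in $V_n$. It lands in $X_n$ because $S(N)$ is connected. ∎

In type O we also use the following standard fact.

**(2.2)** If $m>0$, then $X$ is stable under every $O(V_n)$, because a reflection in the middle block fixes $F$. If $m=0$, put $L=U[E_-]$. Then, for $h\in O(V_n)$,
$$hF\in X\iff\det h=1\iff\delta(hL,L)\text{ is even}.$$

Let $\Gamma(X)$ be the group of self-equivalences preserving $X$. Let $P$ be the group of direct self-equivalences fixing every $F_\alpha$.

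**Lemma 2.3.**

1. *An equivalence that maps one chain of $X$ to a chain of $Y$ induces an isomorphism $X\to Y$. Such an equivalence exists if and only if the patterns are isomorphic or, in type A, anti-isomorphic.*
2. *$\Gamma(X)$ is generated by $S$, $P$ and the elements $\dot w$.*
3. *$\Gamma(X)/k^\times$ acts faithfully on $X$. It contains $S$ as its unique minimal normal subgroup, and $S$ has trivial centralizer in it.*

*Proof.* (1) We may assume $gF=F'$. Then $g(sF)=(gsg^{-1})F'$, so $gX=Y$. The map $G_n\to Y$, $h\mapsto ghF$, is a morphism by Lemma 2.1(3), and $G_n\to X_n$ has Zariski-local sections. Hence $g$ is a morphism, and so is $g^{-1}$.

Blocks correspond to consecutive members of $F\cup\{0,U\}$. The quotient has dimension equal to the size of the block if the block is finite, and is infinite-dimensional otherwise. So $g$ gives an isomorphism or anti-isomorphism of patterns.

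Conversely, such a map of patterns lifts to a monomial equivalence taking $F$ to $F'$, except possibly on an infinite orthogonal middle block. On that block use any isometry. One exists because $k$ is algebraically closed, and it extends to $U$ because vectors of $U$ have finite support in $E_0$.

(2) After multiplication by an element of $S$, a given $\gamma\in\Gamma(X)$ preserves $F$. Its action on blocks lifts to a symmetry $w$ of the same kind, and $\dot w^{-1}\gamma\in P$.

(3) The kernel of the action of $\Gamma(X)$ meets the simple group $S$ trivially. It therefore centralizes $S$ and equals $k^\times$. If $\gamma s\gamma^{-1}=cs$ with $s\in S$ and $c\in k^\times$, then $c=1$, since elements of $S$ differ from $1$ by finite rank. So $S$ has trivial centralizer in $\Gamma(X)/k^\times$. Every nontrivial normal subgroup therefore meets $S$ nontrivially, and so contains it. ∎

## 3. Isomorphisms of ind-grassmannians

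In this section an *ind-grassmannian* is given by a reduced pattern of one of the following forms:

* type A, with blocks $\alpha$ and $E\setminus\alpha$;
* type C or O, with $\alpha=E_-$ a single block, and $m\ne2$ in type O.

Its points are the subspaces $x=hF_\alpha$ with $h\in G$. Put $r=|\alpha|$. Type O with $m=0$ is the *spinor* case. In type A we reverse the order if necessary, so that $E\setminus\alpha$ is infinite.

**Proposition 3.1.** *Every isomorphism $\varphi:X\to Y$ of ind-grassmannians is induced by an equivalence. In particular, their types agree.*

We use two classical facts.

First, $\operatorname{Pic}X=\mathbb Z$. A *line* is a curve of degree one for the ample generator, so $\varphi$ preserves lines. Distinct points $x,y$ are collinear exactly when (see [Ch], [Cv]):

* $\delta(x,y)=1$, in types A and C;
* $\delta(x,y)=1$ and $x\perp y$, in type O with $m\ge3$;
* $\delta(x,y)=2$, in the spinor case.

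The second fact is the following.

**(L)** Let $M,M'$ have at most countable dimension. An isomorphism $\mathbb P(M)\to\mathbb P(M')$ is induced by a linear bijection $M\to M'$, unique up to a scalar. The same holds for an isomorphism between nondegenerate quadrics of dimension $\ge3$ in these spaces, and the bijection is then a similitude.

Indeed, the isomorphism preserves $\mathcal O(1)$, and $M$ is the direct limit of the spaces $H^0(\mathcal O(1))^*$ over an exhaustion.

### Step 1. Separating the cases

For distinct non-collinear $x,z$, let $\mu(x,z)$ be the set of points collinear with both.

In the spinor case, $\mu(x,z)$ is empty unless $\delta(x,z)=4$. It is then the grassmannian of planes in $x/(x\cap z)$.

In the other cases it is empty if $\delta(x,z)>2$. Suppose $\delta(x,z)=2$ and put $D=x\cap z$. Points of $\mu(x,z)$ have the form $D+ku+kv$ with $u\in x$ and $v\in z$. Thus
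$$\mu(x,z)\subset\mathbb P(x/D)\times\mathbb P(z/D).$$

* In type A this is an equality.
* In type C, $\mu(x,z)$ is cut out by $\omega(u,v)=0$.
* In type O it is cut out by $u\perp z$ and $v\perp x$. It is a surface, a point or empty, according as $\omega$ has rank $0$, $1$ or $2$ on $x/D\times z/D$.

Finally, suppose $\delta(x,z)=1$ and $x\not\perp z$ in type O. A point $y$ with $\delta(y,x)=\delta(y,z)=1$ contains $x\cap z$ or lies in $x+z$. Every isotropic hyperplane of $x+z$ contains its radical $x\cap z$. Hence $\mu(x,z)$ is the quadric of $(x+z)^\perp/(x\cap z)$, of dimension $m-2$.

So the dimensions of the nonempty sets $\mu(x,z)$ are as follows.

| Case | Set of dimensions |
|---|---|
| A, $r=1$ (projective space) | empty |
| A, $r\ge2$ | $\{2\}$ |
| C (here $r\ge2$) | $\{1\}$ or $\{1,2\}$ |
| O, $r=1$ (quadric) | $\{\infty\}$ |
| O, $r\ge2$, $m\ge3$ | contains $0$ |
| spinor | $\{4\}$ |

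Therefore $X$ and $Y$ belong to the same row. If $r=1$, then $U=V$, and $U^\vee=V^*$ in type A, so (L) proves the proposition. Assume from now on that $r\ge2$.

### Step 2. Stars are preserved

Put $K_n=U[\alpha\setminus E_n]$. For $j\geq0$, let $\mathcal D_j$ be the set of subspaces $D$, isotropic in types C and O, such that
$$K_n\subset D\subset K_n\oplus V_n\ \text{ for some }n,\qquad [F_\alpha:D]=j.$$
Let $\mathcal D=\bigcup_j\mathcal D_j$, ordered by inclusion. We have $\mathcal D_0=X$, except in the spinor case, where $\mathcal D_0$ consists of $X$ and the opposite family of maximal isotropic subspaces.

Call $x,y\in\mathcal D_0$ *adjacent* if $\delta(x,y)=1$. The *star* of $H\in\mathcal D_1$ is $\{x\in\mathcal D_0:x\supset H\}$. A *top* is the set of points of $\mathcal D_0$ contained in $x+y$, where $x,y$ are adjacent and, in types C and O, orthogonal.

Pairwise adjacent subspaces either share a hyperplane or all lie in the sum of two of them. With the remark on radicals in Step 1, this shows that every adjacency clique lies in a star or a top.

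We claim that $\varphi$ maps stars onto stars, after a possible reversal in type A and an extension to $\mathcal D_0$ in the spinor case.

*Type A.* The maximal cliques are the stars and the tops. Join two of them if they share at least two points. A joined pair consists of a star and a top, and any star and top through a common point are joined. Since $X$ is connected under adjacency, this bipartite graph is connected. So $\varphi$ preserves or interchanges the two families. In the second case reverse the pattern of $Y$. The stars of $Y$ are then images of those of $X$, hence infinite-dimensional. So the second block of $Y$ is still infinite.

*Type C.* Two adjacent points lie in exactly one maximal clique if and only if they are not orthogonal. The stars are the maximal cliques that contain such a pair.

*Type O with $m\geq3$.* A non-collinear pair with $\dim\mu(x,z)\ge1$ is of one of two sorts:

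* (i) it is adjacent, and $\dim\mu(x,z)=m-2$;
* (ii) it is orthogonal with $\delta(x,z)=2$, and $\dim\mu(x,z)=2$.

Suppose $\varphi$ takes a pair of sort (i) to one of sort (ii). Then $m=4$ for $X$. So only the dimensions $0$ and $2$ occur in Step 1, and hence $m=4$ and $r=\infty$ for $Y$.

For a pair $x,z$ of sort (ii) in $Y$, choose $v\in z\setminus x$. The top of $x+kv$ is an infinite-dimensional set of pairwise collinear points. It contains $x$ and at least two points of $\mu(x,z)$.

For a pair $x,z$ of sort (i) in $X$, take distinct $y,y'\in\mu(x,z)$. Then $x\not\subset y+y'$, because $y+y'\perp z$. So $x,y,y'$ lie in no top. Any clique containing them lies in the star of $x\cap z$, which has dimension $4$. This is a contradiction.

The same argument applies to $\varphi^{-1}$, so adjacency is preserved in both directions. The stars are the maximal adjacency cliques containing a non-collinear pair, so they are preserved too.

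*Spinor case.* For $w\in\mathcal D_0\setminus X$ put $T_w=\{y\in X:\delta(y,w)=1\}$. This is an infinite-dimensional set of pairwise collinear points. For $w\ne w'$, the set $T_w\cap T_{w'}$ is finite-dimensional.

Let $T$ be any set of pairwise collinear points, and let $x\in T$. For $y,y'\in T\setminus\{x\}$ we cannot have $(x\cap y)+(x\cap y')=x$. Otherwise $y\cap y'\subset x^\perp=x$, which gives $\delta(y,y')=4$. So the codimension-two subspaces $x\cap y$ of $x$ are pairwise adjacent or equal. There are two possibilities.

* They all contain one member of $\mathcal D_3$. Then $T$ is finite-dimensional.
* They all lie in one hyperplane $H\in\mathcal D_1$ of $x$. Then $T\subset T_w$, where $w\neq x$ is the other maximal isotropic subspace containing $H$.

Thus the $T_w$ are exactly the infinite-dimensional maximal sets of pairwise collinear points. Hence $\varphi$ extends to a bijection $\mathcal D_0\to\mathcal D'_0$ preserving adjacency in both directions. Here the stars are the adjacent pairs.

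This proves the claim. Through the stars, $\varphi$ defines a bijection $\mathcal D_1\to\mathcal D_1'$.

### Step 3. Extension to $\mathcal D$

Let $x,z\in\mathcal D_0$, and let $H\in\mathcal D_1$ be contained in $x$. Then
$$H\supset x\cap z\iff\text{the star of }H\text{ contains a point }y\text{ with }\delta(y,z)=\delta(x,z)-1.\tag{$*$}$$
For "⇒", note that $\dim z/(x\cap z)>\dim H/(x\cap z)$. So there is $v\in z\setminus x$, orthogonal to $H$ in types C and O. Take $y=H+kv$. For "⇐", the space $H\cap z$ has codimension at most one in $y\cap z$ and lies in $x\cap z$. By relative dimension it equals $x\cap z$.

By $(*)$ and the triangle inequality, $\delta$ is the distance in the adjacency graph. So $\varphi$ preserves $\delta$, and by $(*)$ it preserves the relation $x\cap z\subset H\subset x$.

Now $x\cap z\subset y$ holds exactly when every $H\in\mathcal D_1$ between $x\cap y$ and $x$ contains $x\cap z$. Hence
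$$x\cap z\subset y\iff\varphi x\cap\varphi z\subset\varphi y.$$
Every $D\in\mathcal D_j$ has the form $x\cap z$. In type A this holds because $U/D$ is infinite-dimensional. In types C and O it holds because $D^\perp/D$ has Witt index at least $j$. Therefore
$$\varphi(x\cap z):=\varphi x\cap\varphi z$$
is a well-defined isomorphism of posets $\mathcal D\to\mathcal D'$, mapping $\mathcal D_j$ onto $\mathcal D'_j$.

Let $j\ge1$, with $j$ even in the spinor case. Then $\mathcal D_j$ is the ind-variety $\bigcup G_nD$, where $D=x\cap z$ with $x,z\in X$. The map
$$h\mapsto\varphi(hD)=\varphi(hx)\cap\varphi(hz)$$
is a morphism on $G_n$, since these intersections have constant relative dimension. The orbit map $G_n\to G_nD$ has local sections. Arguing likewise for $\varphi^{-1}$, we see that $\varphi:\mathcal D_j\to\mathcal D'_j$ is an isomorphism of ind-varieties.

### Step 4. The linear map

Take $n$ large. In the spinor case choose the exhaustion with $|\alpha\cap E_n|$ odd. Let $M_n=U/K_n$ in type A, and $M_n=K_n^\perp/K_n$ otherwise. Define $M_n'$ in the same way from $K_n':=\varphi(K_n)$.

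The members of $\mathcal D$ containing $K_n$ as a hyperplane form $\mathbb P(M_n)$, or its quadric in type O. By Step 3 and (L), $\varphi$ is induced on them by a linear bijection $g_n:M_n\to M'_n$.

In type O, $g_n$ is a similitude by (L). In type C, two such members are orthogonal exactly when they have a common upper bound in $\mathcal D$. So $g_n$ preserves orthogonality and is again a similitude. Taking sums shows that $g_n$ induces $\varphi$ on every $D\in\mathcal D$ containing $K_n$.

It follows that $g_{n+1}$ induces a scalar multiple of $g_n$ on $M_n$. Rescale inductively so that it induces $g_n$. In type A,
$$U=\varprojlim U/K_n,\qquad U^\vee=\bigcup_n(U/K_n)^*.$$
In types C and O,
$$U=\bigcup_nK_n^\perp,\qquad K_n^\perp=\varprojlim_{l}K_n^\perp/K_l.$$
The same formulas hold for $U'$ and the $K'_n$, because every member of $\mathcal D'$ contains some $K'_n$. So the $g_n$ define an equivalence inducing $\varphi$. This proves Proposition 3.1. ∎

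## 4. Isomorphisms of flag ind-varieties

We now prove the first assertion of Theorem B. Let $\varphi:X\to Y$ be an isomorphism, with both patterns reduced.

In type A, a *node* is a cut. In types C and O, a *node* is a cut contained in $E_-$, with one exception: in type O with $m=2$, the cut $E_-$ is replaced by the two sets $E_-\cup\{e\}$, $e\in E_0$.

For a node $\alpha$, let $X^\alpha$ be the $G$-orbit of $\langle\alpha\rangle$, with projection $\pi_\alpha:X\to X^\alpha$. Its pattern is one of those of §3, or (R2), or (R3). Its completion is
$$U^\alpha=\{u\in k^E:\operatorname{supp}u\setminus\alpha\text{ is finite}\}.$$

**Lemma 4.1.** *There are a bijection $\sigma$ from the nodes of $X$ to those of $Y$, and isomorphisms $\varphi_\alpha:X^\alpha\to Y^{\sigma\alpha}$, such that $\varphi_\alpha\pi_\alpha=\pi_{\sigma\alpha}\varphi$.*

*Proof.* Consider the monoid of nef classes in $\operatorname{Pic}X=\varprojlim\operatorname{Pic}X_n$. Nef classes on $X_n$ are the dominant weights orthogonal to the roots of the Levi subgroup. Passing to the limit gives the following description.

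* In type A, nef classes are the functions $\lambda:E\to\mathbb Z$, modulo constants, such that $e\preceq f$ implies $\lambda(e)\ge\lambda(f)$.
* In types C and O, they are the functions with this monotonicity and with $\lambda(\bar e)=-\lambda(e)$, subject to two modifications in type O. The values at non-fixed elements may instead all lie in $\frac12+\mathbb Z$. If $m=2$, no inequality is imposed between the two elements of $E_0$.

For $m=0$ this uses the exclusion of (R1).

Let $\lambda_\alpha$ be the pullback of the ample generator of $\operatorname{Pic}X^\alpha$. It is $1_\alpha$ in type A. Otherwise it is $1_\alpha-1_{\bar\alpha}$, halved if $\langle\alpha\rangle$ is maximal isotropic in type O. It restricts to a fundamental weight for all large $n$, so it is indecomposable in the nef monoid.

Conversely, let $\lambda\ne0$ be nef. In type A, normalize it to take both positive and nonpositive values. If $\alpha=\{\lambda>0\}$ is a node, then $\lambda-\lambda_\alpha$ is nef. Otherwise the type is O, $m=2$ and $\alpha=E_-$, and we can subtract $\lambda_{E_-\cup\{e\}}$ for either $e\in E_0$.

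So the $\lambda_\alpha$ are exactly the indecomposable nef classes, and $\varphi$ induces a bijection $\sigma$ of nodes. Two points lie in the same fibre of $\pi_\alpha$ exactly when they are joined by a chain of curves of $\lambda_\alpha$-degree zero. Hence $\varphi$ induces a bijection $\varphi_\alpha$. It is an isomorphism because the projections have local sections at each finite level. ∎

**Choice of a node.** If some $X^\alpha$ is isomorphic neither to projective space nor to the spinor ind-grassmannian, fix such an $\alpha$. Otherwise fix any node $\alpha$.

In both cases $X^\alpha$ and $Y^{\sigma\alpha}$ have reduced patterns. In the first case this is clear. For the second, note that a reduced pattern with a node giving (R2) or (R3) has a second node. That node falls in the third, fourth or fifth row of the table in §3, which is excluded in this case.

By Proposition 3.1, the types agree and $\varphi_\alpha$ is induced by an equivalence $g:U^\alpha\to U'^{\sigma\alpha}$. After reversing the pattern of $Y$ if necessary, $g$ is direct.

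**The case where $X^\alpha$ is spinor.** All nodes are then spinor nodes. So both patterns are $(\infty,\infty)$, or both are $(\infty,2,\infty)$, and $U=U^\alpha$. In the first case we are done. In the second, a point of $X$ is an adjacent pair $(x,w)$ of maximal isotropic subspaces in opposite families. Since $w$ is determined by $T_w$, Lemma 4.1 gives $\varphi(x,w)=(gx,gw)$.

**The remaining case.** Now $\alpha$ and $\sigma\alpha$ are comparable with all nodes. For a node $\beta$ and a point $y=h\langle\beta\rangle$ of $X^\beta$, with $h\in G$, put $\hat y=hU^\alpha[\beta]$. Consider the set $\pi_\alpha\pi_\beta^{-1}(y)$ of subspaces of $U^\alpha$.

* If $\beta\subseteq\alpha$, it consists of the $x\in X^\alpha$ containing $\hat y$. Its intersection is $\hat y\ne0$.
* If $\beta\supsetneq\alpha$, it consists of the $x\in X^\alpha$ contained in $\hat y$. Its intersection is $0$ and its sum is $\hat y$.

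To check the sums and intersections, take $h=1$ and use the coordinate subspaces obtained by exchanging one element of $\alpha$.

The map $g$ takes this set onto the corresponding set for $\varphi_\beta(y)$. Hence $g\hat y=\widehat{\varphi_\beta(y)}$, and $\beta\subseteq\alpha$ if and only if $\sigma\beta\subseteq\sigma\alpha$. Moreover,
$$U=\bigcap_{\beta\subseteq\alpha}\ \sum_{y\in X^\beta}\hat y,\qquad\text{and in type A,}\qquad U^\vee=\bigcap_{\beta\supseteq\alpha}\ \sum_{y\in X^\beta}\hat y^\perp .$$
So $g$ restricts to an equivalence $U\to U'$. The subspaces $\hat y\cap U$ at the nodes determine a chain of $X$, so this equivalence induces $\varphi$. ∎

With Lemma 2.3, this proves (1)⇔(2) in Theorem A and gives
$$\operatorname{Aut}X=\Gamma(X)/k^\times .$$

## 5. Abstract isomorphisms

We use the classical isomorphism theorem in the following form ([Di, Ch. IV]; see also [BT]).

**(CT)** Let $H,H'$ be special linear, symplectic or special orthogonal groups of $k$-spaces $N,N'$ of even finite dimensions $\geq10$. If $\theta:H\to H'$ is an isomorphism of abstract groups, then the types agree. Moreover, $\theta$ is conjugation by a semilinear bijection $N\to N'$ or, in type A, possibly $N\to N'^*$. In types C and O this bijection is a semisimilitude. It is unique up to a scalar.

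Results like the next proposition go back to [Ri] and [OM]. We give a short proof covering all types at once.

**Proposition 5.1.** *Every isomorphism of abstract groups $\theta:S\to S'$ is conjugation by a semilinear equivalence. In particular, the types agree.*

*Proof.* The involutions of $S$ are the elements $s_N$ equal to $-1$ on $N$ and $1$ on $N^\circ$, where $N$ is a nonzero finite pair of even dimension. So $\theta(s_N)=s_{N'}$ defines a bijection $N\mapsto N'$ of such pairs.

Let $S(N^\circ)$ be the finitary group of the complementary dual pair. It is a simple normal subgroup of the centralizer $C_S(s_N)$. It contains elementary abelian $2$-groups of arbitrarily large rank.

The centralizer of $S(N^\circ)$ in $S$ is $S(N)$. Indeed, an element of this centralizer preserves $N$ and $N^\circ$ and is scalar on $N^\circ$. The scalar is $1$ because the element is finitary.

Any other simple normal subgroup of $C_S(s_N)$ centralizes $S(N^\circ)$, so it lies in $S(N)$. There the elementary abelian $2$-groups have rank at most $\dim N$. Thus $S(N^\circ)$, and hence $S(N)$, is determined by $s_N$ in group-theoretic terms. Therefore $\theta S(N)=S'(N')$.

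Since $N=[U,S(N)]$ and $N^\vee=[U^\vee,S(N)]$, the bijection $N\mapsto N'$ preserves inclusions in both directions. Choose $N_0$ with $\dim N_0\geq 10$ and $\dim N_0'\ge10$. For each even-dimensional $N\supset N_0$, (CT) gives a semilinear map $g_N$ inducing $\theta$ on $S(N)$.

If $N\subset N_1$, then $g_{N_1}$ and its contragredient respect the commutator spaces of $S(N)$. By uniqueness, $g_{N_1}$ restricts to a multiple of $g_N$. Normalize all these maps to agree on $N_0$. They and their contragredients then glue to the required semilinear equivalence. ∎

**End of the proof of Theorem B.** By Lemma 2.3(3), an isomorphism $\theta:\operatorname{Aut}X\to\operatorname{Aut}Y$ maps $S$ onto $S'$. On $S$ it is conjugation by a semilinear equivalence $g$. For $\gamma\in\Gamma(X)$, the equivalence $g\gamma g^{-1}$ and a representative of $\theta(\gamma)$ act on $S'$ in the same way. So they differ by a scalar. ∎

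Coordinatewise field automorphisms normalize $\Gamma(X)$. Consequently:

**(5.2)** $\operatorname{Aut}X\cong\operatorname{Aut}Y$ if and only if some linear equivalence conjugates $\Gamma(X)$ onto $\Gamma(Y)$.

**End of the proof of Theorem A.** The implication (2)⇒(3) is trivial. For (3)⇒(1), we first recover $F$ from its stabilizer $S_F$ in $S$. By Lemma 2.1(4), each $F_\alpha$ is $S_F$-invariant.

Let $Z\neq0,U$ be a closed $S_F$-invariant subspace. Using diagonal elements of $G$, we see that $Z$ contains every basis vector in the support of one of its vectors, except possibly the fixed point of the involution. Closedness then gives $Z=U[\beta]$ for some $\beta\subset E$.

Root subgroups show that $f\in\beta$ and $e\preceq f$ imply $e\in\beta$, except possibly when $e=\bar f$ in type O. So if $\beta$ is not a cut, there is $f\in\beta$ with $\bar f\preceq f$ and $\bar f\notin\beta$, and no third element lies between $\bar f$ and $f$. Since (R1) is excluded, $E_0=\{f,\bar f\}$ and $\beta=E_-\cup\{f\}$.

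The two subspaces of this last form are incomparable, and either both or neither are invariant. Thus $F$ consists of the nonzero proper closed invariant subspaces that are comparable with all the others.

Now let a bijection $b:X\to Y$ induce an isomorphism $\theta$ of automorphism groups. Let $g$ be a semilinear equivalence inducing $\theta$. Then $gS_Fg^{-1}=S'_{b(F)}$, so $gF=b(F)\in Y$. The field automorphism fixes $F$, so Lemma 2.3(1) gives (1). ∎

## 6. Proof of Theorem C

Suppose first that $\operatorname{Aut}X\cong\operatorname{Aut}Y$. By (5.2), after possibly reversing the pattern $E'$ of $Y$, we may identify the two dual pairs so that
$$\Gamma(X)=\Gamma(Y).$$
We then have two coordinate systems $E,E'$ in $U$, with chains $F,F'$. Supports always refer to $E$.

### Step 1. A finiteness lemma

**Lemma 6.1.** *Let $B_1,B_2,\dots$ be disjoint finite subsets of $E$, and let $a_i\in GL(\langle B_i\rangle)$ satisfy $a_i^4=1$. For $I\subset\mathbb N$, let $g_I$ be the block-diagonal matrix equal to $a_i$ on $B_i$ for $i\in I$, and to the identity elsewhere. Suppose that every $g_I$ defines an element of $\Gamma(Y)$. Then all but finitely many $g_{\{i\}}$ fix every member of $F'$.*

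*Proof.* Write $g_I=sq$, where $s\in S$ and $q$ preserves the chain $F'$. Then $q^4\in S$, so $q^4$ fixes each member of $F'$ by Lemma 2.1(4). An order automorphism of finite order of a chain is trivial. Hence $q$ fixes each member. Since $g_I-q\in U\otimes U^\vee$, Lemma 2.1(1) shows that $g_I$ has finitely many lower entries with respect to $E'$.

For a position $\nu=(e',f')$ with $e'\succ f'$ in $E'$, put
$$c_\nu(i)=\langle(g_{\{i\}}-1)f',e'^*\rangle.$$
This vanishes unless $B_i$ meets the finite set $\operatorname{supp}((g_{\mathbb N}-1)f')\cap\operatorname{supp}e'^*$. So $c_\nu$ has finite support, and the $\nu$-entry of $g_I$ is $\sum_{i\in I}c_\nu(i)$.

Suppose infinitely many $g_{\{i\}}$ have a lower entry. Choose positions $\nu_1,\nu_2,\dots$ such that $i_j=\max\operatorname{supp}c_{\nu_j}$ is strictly increasing. Construct $I\subset\{i_1,i_2,\dots\}$ by deciding successively whether $i_j\in I$, so that $\sum_{i\in I}c_{\nu_j}(i)\ne0$. Later decisions do not affect this sum. Then $g_I$ has infinitely many lower entries, a contradiction.

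So almost all $g_{\{i\}}$ map each member of $F'$ into itself. Having finite order, they fix each member. ∎

### Step 2. A common coordinate system

Apply Lemma 6.1 to diagonal matrices, which lie in $P$. In type A, use all singletons $B_i$, with $a_i=-1$. In types C and O, use all pairs $\{e,\bar e\}$ with $e\ne\bar e$, with $a_i=\operatorname{diag}(\zeta,\zeta^{-1})$ and $\zeta^2=-1$.

We obtain $n$ such that every $Z\in F'$ is stable under the coordinate projection onto $ke$, for each $e\notin E_n$. Since $Z$ is closed,
$$Z=U[\beta_Z]\oplus(Z\cap V_n)\qquad\text{for some }\beta_Z\subset E\setminus E_n.$$
The spaces $Z\cap V_n$ form a flag, stable under $\perp$ in types C and O. Some $h\in G_n$ moves it to a coordinate flag. Changing our identification by $h$ changes neither $Y$ nor $\Gamma(Y)$. So we may assume that every member of $F'$ has the form $U[\beta]$ with $\beta\subset E$.

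The chain $F'\cup\{0,U\}$ is stable under intersections and closures of sums. Hence these sets $\beta$, together with $\emptyset$ and $E$, are stable under intersections and unions. They are therefore exactly the cuts of a total preorder $\preceq'$ on $E$. In types C and O the involution reverses $\preceq'$.

We claim that the completions $U_{\preceq'}$ and $U^\vee_{\preceq'}$ of this pattern equal $U$ and $U^\vee$.

For a $\preceq'$-cut $\beta$, the space $U/U[\beta]\cong U[E\setminus\beta]$ has at most countable dimension, as is seen in the coordinates $E'$. If it contained a vector with infinite support $T$, it would contain $k^T$, which has uncountable dimension. Thus $U\subset U_{\preceq'}$. Dually, $U^\vee\subset U^\vee_{\preceq'}$.

For the reverse inclusion we use the following property of the chain of any pattern.

**(†)** A linear functional $\ell$ on $U^\vee$ is given by a vector of $U$, provided that its restriction to $Z^\perp$ is given by a vector of $U$ for each member $Z$ of the chain.

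To prove (†), work in the coordinates of that pattern and put $u=(\ell(e^*))_e$. For each cut $\alpha$, the hypothesis says that $u$ agrees outside $\alpha$ with a vector of $U$ representing $\ell$ on $F_\alpha^\perp$. So $u\in U$, and $u$ represents $\ell$ on $F_\alpha^\perp+\langle e^*:e\in E\rangle=U^\vee$.

Now let $u\in U_{\preceq'}$. It defines a functional on $U^\vee\subset U^\vee_{\preceq'}$. On $U[\beta]^\perp$, this functional is given by the finitely supported vector $u|_{E\setminus\beta}$. Applying (†) to $F'$ gives $u\in U$. The dual argument completes the proof of the claim.

Hence $Y=S\cdot F'=X(E,\preceq')$. By Lemma 2.3(1), this is an identification of ind-varieties, and the pattern $(E,\preceq')$ is reduced.

### Step 3. Condition (a) holds

Suppose it fails. The two preorders now play symmetric roles. After possibly exchanging them, we find infinitely many pairs with
$$e_i\preceq f_i,\qquad e_i\succ'f_i.$$
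We can choose them so that the sets $B_i=\{e_i,f_i\}$, enlarged by $\bar e_i,\bar f_i$ in types C and O, are disjoint and avoid the fixed point.

We may also assume $f_i\ne\bar e_i$. Indeed, if $f_i=\bar e_i$ for infinitely many $i$, keep only those pairs and replace them by the pairs $(e_{2i},f_{2i+1})$. These satisfy the same inequalities.

Let $a_i$ be the involution $e_i\mapsto e_i$, $f_i\mapsto e_i-f_i$. In types C and O, extend it by the contragredient action on $\langle\bar e_i,\bar f_i\rangle$. Each $g_I$ is then an involution with finite diagonal blocks and no $\preceq$-lower entries. So it preserves $U$, its transpose preserves $U^\vee$, and it lies in $P\subset\Gamma(Y)$.

But every $g_{\{i\}}$ has a $\preceq'$-lower entry. This contradicts Lemma 6.1.

### Step 4. Comparing the completions

From now on, let $\preceq$ and $\preceq'$ be any two reduced patterns on $E$, with the same type and involution, that satisfy (a). Suppose they agree outside the finite, involution-stable set $\Delta$. Put $Y=X(E,\preceq')$. Every initial segment of one preorder agrees outside $\Delta$ with an initial segment of the other.

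*The two dual pairs coincide if and only if (b) holds.*

If there is a finite first block, then $U=V$. Otherwise all cuts are infinite. Choose cuts $\alpha_1\supseteq\alpha_2\supseteq\cdots$ such that every cut contains one of them, and choose distinct $e_i\in\alpha_i$. Then $\sum e_i\in U\setminus V$. So $U=V$ exactly when there is a finite first block.

If neither preorder has a finite first block, every cut of one is infinite. It therefore differs by a finite set from a cut of the other, or from $E$. Hence the two spaces $U$ coincide. The argument for $U^\vee$ and last blocks is dual.

### Step 5. Comparing the groups

*Given (a) and (b), we have $\Gamma(X)=\Gamma(Y)$ if and only if (c) and (d) hold.*

Suppose the groups are equal. In type O, (2.2) shows that $m>0$ exactly when $\Gamma(X)$ contains the groups $O(V_n)$. This gives (d).

Let $w$ be a symmetry of $\preceq$. Then $\dot wF'$ is a chain of coordinate subspaces lying in some $Y_n$. It is fixed by the diagonal torus, so it is the translate of $F'$ by a Weyl group element of $G_n$. View that element as a finitary permutation $w_0$ of $E$. Then $w_0^{-1}w$ is a symmetry of $\preceq'$ of the same kind as $w$. Exchanging the preorders gives the other half of (c).

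Conversely, assume (c) and (d). By symmetry and Lemma 2.3, it suffices to show that $\gamma F'\in Y$ when $\gamma\in P$, and when $\gamma=\dot w$ for a symmetry $w$ of $\preceq$.

Let $\gamma\in P$. Every $\preceq'$-lower entry of $\gamma^{\pm1}$ lies in a row or column indexed by $\Delta$. Columns lie in $U_{\preceq'}$ and rows lie in $U^\vee_{\preceq'}$. So there are finitely many such entries.

For a $\preceq'$-cut $\beta$, choose a $\preceq$-initial segment $\alpha$ agreeing with $\beta$ outside $\Delta$. Since $\gamma U[\alpha]=U[\alpha]$, we have
$$[\gamma U[\beta]:U[\alpha]]=[U[\beta]:U[\alpha]],\qquad\text{so}\qquad[\gamma U[\beta]:U[\beta]]=0.$$
By Lemma 2.1(2), $\gamma F'=hF'$ with $h$ in some $G_n$, or $O(V_n)$ in type O.

The same conclusion holds for $\gamma=\dot w$. Indeed, by (c), $w=w_0w'$ with $w_0$ finitary and $w'$ a symmetry of $\preceq'$ of the same kind.

By (2.2), this gives $\gamma F'\in Y$, except possibly in type O with $m'=0$. In that case $m=0$ by (d). Let $L$ and $L'$ be the maximal isotropic members of $F$ and $F'$. They are commensurable, and $\gamma L=L$. Hence $\delta(\gamma L',L)=\delta(L',L)$. On maximal isotropic subspaces $\delta$ is additive modulo $2$, so $\delta(\gamma L',L')$ is even. By (2.2), $\gamma F'\in Y$ in this case too.

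Steps 2–5 show that conditions (a)–(d) are necessary. Steps 4 and 5 show that they are sufficient. ∎

## 7. Proofs of the corollaries

**Proof of Corollary D.** *Invariance.* Condition (a) preserves $p$ and the finiteness of the number of blocks. Condition (b) preserves the number of finite end blocks. Condition (c) preserves palindromicity. In type O with $p$ even, $m$ is finite and its parity is the number of fixed points of the involution. Condition (d) preserves the vanishing of $m$.

For the parity of $c$, let $\rho$ be a reversing symmetry, and let $\alpha$ be the cut ending with the $(p/2)$-th infinite block. Then $c=[E\setminus\rho\alpha:\alpha]$. Changing $\alpha$ by a finite set changes this number by an even integer. Multiplying $\rho$ by a finitary permutation does not change it. So (a) and (c) preserve $c$ modulo $2$.

*Completeness.* Take two patterns with the same invariants. After a reversal we may assume (b). In type O with $m=\infty$, take involutions without fixed points. In the palindromic case of type A, equip both patterns with reversing involutions having at most one fixed point, and none if $p$ is odd. Whenever involutions are present, they now have equally many fixed points.

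Finite sets can be absorbed into infinite blocks. So there is a bijection of the underlying sets, commuting with the involutions if present, that matches the $i$-th infinite blocks up to finite sets for every $i$. Use it to identify the two sets. Then (a), (b) and (d) hold.

A direct symmetry $w$ of one preorder fixes each of its finitely many blocks. Hence $[w\beta:\beta]=0$ for every block $\beta$ of the other preorder. So $w$ can be corrected on a finite set, compatibly with the involution in types C and O, to preserve all these blocks. A reversing symmetry is the product of a direct one and the common involution. This proves (c). ∎

**Proof of Corollary E.** (1) Take $\preceq'$ as in Theorem C, agreeing with $\preceq$ outside a finite set $\Delta$. By hypothesis $\preceq$ has no first or last block. By (b), all $\preceq'$-cuts are infinite. So for each $d\in\Delta$ there is $e_d\notin\Delta$ with $e_d\preceq'd$.

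Choose $a\notin\Delta$ strictly $\preceq$-below all the elements $d$ and $e_d$. Then $\alpha=\{e:e\preceq a\}$ is a cut of both preorders, disjoint from $\Delta$. Dually, there is a common cut $\beta\supset\alpha\cup\Delta$.

The union of the translates of $\alpha$ under direct symmetries is an invariant initial segment, so it is $E$. Hence $w\alpha\supset\beta$ for some direct symmetry $w$. By (c), some direct symmetry $w'$ of $\preceq'$ agrees with $w$ outside a finite set.

The sets $w\alpha$ and $w'\alpha$ are both $\preceq'$-cuts, and $[w'\alpha:w\alpha]=0$. So they are equal. Likewise $w\beta=w'\beta$. Put $J=\beta\setminus\alpha$. Since $wJ=w'J$ is disjoint from $\Delta$,
$$(J,\preceq')\cong(w'J,\preceq')=(wJ,\preceq)\cong(J,\preceq).$$
The preorders agree on $\alpha$ and on $E\setminus\beta$. So the patterns are isomorphic, and $X\cong Y$.

(2) Take a pattern of type A whose blocks are indexed by $\mathbb Q$ and have pairwise distinct even sizes $\ge4$. For each irrational $t$, remove one element from the block indexed by $0$, and insert it as a one-element block at position $t$.

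In each of these patterns all blocks are finite and have distinct sizes. So every symmetry is direct and fixes each block. Conditions (a)–(c) therefore hold, and all the automorphism groups are isomorphic. An isomorphism or anti-isomorphism of patterns must match blocks of equal size, so none exists for different values of $t$. By Theorem A, the ind-varieties are pairwise non-isomorphic. ∎
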